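\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}

\newcommand{\subs}{\subseteq}
\newcommand{\Kot}{Koteljanskii}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nt}{\operatorname{nul}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\eps}{\varepsilon}

\begin{document}

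\title[Undecidability of Determinantal Inequalities]{Undecidability of
Determinantal Inequalities for Partitioned Positive Definite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ratios of products of principal minors that are bounded over
all positive definite matrices with $n$ diagonal blocks of arbitrary sizes,
the setting of Fischer's inequality. It is shown that, for a fixed $n$, no
algorithm decides whether a given ratio is bounded. Equivalently, linear
entropy inequalities for $n$ jointly Gaussian vectors are undecidable. The
cone of bounded ratios is not semialgebraic, or even definable in an
o-minimal structure, and it contains an inequality that fails in a finite
von Neumann algebra. For unpartitioned real matrices, with $n$ part of the
input, both boundedness and boundedness by $1$ are shown to be complete for
the universal theory of the reals.
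\end{abstract}

\maketitle

\section{Introduction}
Let $N=\set{1,\ldots,n}$, and let $A=(A_{ij})_{i,j\in N}$ be a positive
definite (PD) matrix, partitioned so that its diagonal blocks are square.
For $S\subs N$, write $A[S]$ for the submatrix formed by the blocks $A_{ij}$
with $i,j\in S$, and put $\det A[\emptyset]=1$. A {\em ratio} is an expression
\[
 R(A)=\prod_{S\subs N}(\det A[S])^{r_S}
\]
with real exponents summing to $0$, and $\log(R)$ is its vector of
exponents. Fischer's inequality, and its extension by \Kot, say that the
{\em \Kot\ ratios}
\[
 \frac{\det A[S\cup T]\,\det A[S\cap T]}{\det A[S]\,\det A[T]}
\]
are at most $1$, whatever the sizes of the blocks \cite{horn}. Our subject
is the problem of finding all inequalities of this kind.

Following Hall and Johnson \cite{hall}, we write $\cK_n$ for the products of
positive powers of \Kot\ ratios, $\cB_n$ for the ratios that are bounded
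when all blocks are $1$-by-$1$, and $\cA_n$ for those that are then bounded
by $1$. We write $\cA_n^\infty$ for the ratios that are bounded over all
partitioned PD matrices. Replacing every block $A_{ij}$ by
$A_{ij}\oplus A_{ij}$ squares a ratio, so the bound can always be taken to
be $1$. Hence
\[
 \cK_n\subs\cA_n^\infty\subs\cA_n\subs\cB_n .
\]
Passing from a complex matrix to its real form also squares a ratio, so
$\cA_n^\infty$ is the same over $\RR$ and over $\CC$. The cone
$\log(\cA_n^\infty)$ is, up to sign, the cone of linear inequalities among
the differential entropies of $n$ jointly Gaussian vectors \cite{cgy,sh}.

The four semigroups coincide for $n=3$ \cite{jb}. In \cite{hall}, generators
are found for $\cB_4$. One of them, with sets standing for their minors, is
the Ingleton ratio
\[
 R_1=\frac{\set{124}\set{134}\set{23}\set{1}\set{4}}
          {\set{12}\set{13}\set{14}\set{24}\set{34}} .
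\]
The sharp bounds for these generators over the reals have recently been
determined \cite{bb,sendov,sy}. That $\log(\cB_n)$ is always polyhedral, as
predicted in \cite{hall}, follows from a theorem of Baldi and Kummer
\cite{bk}, and the tropical set to which it is dual is described in
\cite{arvy}. Boege and Bouthat \cite{bb} showed that for $n\ge4$ the cone
$\log(\cA_n)$ is neither polyhedral nor semialgebraic over $\mathbb Q$.
These results leave open whether the valid inequalities have an effective
description in the partitioned case, or an efficient one in the
unpartitioned case.

We show that there is an $n_0$ such that, for each $n\ge n_0$, {\em no
algorithm decides whether a ratio with integer exponents belongs to
$\cA_n^\infty$}, and no algorithm even lists the ratios that do
(Theorem~\ref{thm:main}). The difficulty is already present for products of
powers of $R_1$ and \Kot\ ratios. For the same $n$, the cone
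$\log(\cA_n^\infty)$ is not definable in any o-minimal structure
(Theorem~\ref{thm:omin}), and some inequality that holds for all matrices
fails for Fuglede--Kadison determinants (Theorem~\ref{thm:fk}). Finally,
over the reals and with $n$ part of the input, membership in $\cA_n$ and
membership in $\cB_n$ are both complete for the universal theory of the
reals (Theorem~\ref{thm:scalar}).

The closest earlier hardness results concern conditional statements. Boege
\cite{boege} proved that implication among conditional independences of
scalar Gaussian variables is complete for the universal theory of the reals.
Li \cite{li} and K\"uhne and Yashfe \cite{ky} proved that such implication
is undecidable for discrete variables. Our inequalities carry no side
conditions, and for $n\ge4$ the Gaussian inequalities differ from those
valid for general distributions \cite{sun}.

The source of undecidability is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of
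Ji, Natarajan, Vidick, Wright and Yuen \cite{mip}.
Sections~\ref{sec:R1} and~\ref{sec:lin} convert linear equations in unknown
projections into determinantal inequalities. Section~\ref{sec:univ}
constructs one system of such equations that simulates all the games of
\cite{mip}, the game being specified by a rational parameter.

\section{Bounding $R_1$ over partitioned matrices}\label{sec:R1}
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the
Frobenius norm, and we put $\psi(t)=-\log(1-t)$. For $i,j\notin S$ let
\[
 A_{ij|S}=A_{ij}-A_{iS}A[S]^{-1}A_{Sj}
\]
be the $(i,j)$ block of the Schur complement of $A[S]$. For $i\ne j$ let
\[
 \kappa(i,j\,|\,S)=\log
 \frac{\det A[S\cup i]\,\det A[S\cup j]}{\det A[S\cup\set{i,j}]\,\det A[S]}\ge0 .
\]
An empty $S$ is omitted from the notation. Thus
\begin{equation}\label{eq:R1}
 \log R_1(A)=\kappa(1,4)-\kappa(1,4\,|\,2)-\kappa(1,4\,|\,3)-\kappa(2,3).
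\end{equation}
Schur's determinant formula gives
\begin{equation}\label{eq:schur}
 \kappa(i,j\,|\,S)=\log\frac{\det A_{ii|S}}{\det A_{ii|S\cup j}}
 =\tr\psi(\rho^*\rho),
 \qquad \rho=A_{jj|S}^{-1/2}A_{ji|S}A_{ii|S}^{-1/2}.
\end{equation}
These quantities are unchanged by block diagonal congruence, so we may take
$A$ to be {\em normalized}, meaning that every $A_{ii}$ is an identity
matrix. All the matrices $A_{ij|S}$ are then contractions. The singular
values of $A_{ji|S}$ are at most those of $\rho$, and therefore
\begin{equation}\label{eq:lower}
 \kappa(i,j\,|\,S)\ge\tr\psi(A_{ji|S}^*A_{ji|S})\ge\|A_{ji|S}\|_2^2 .
\end{equation}

The bound $R_1\le4$ of \cite{hall} extends as follows. The proof is modeled
on the derivation of Ingleton's inequality from common information
\cite{hrsv}.

\begin{lem}\label{lem:R1}
If $A_{11}$ has order $m$, then $R_1(A)\le4^m$.
\end{lem}
\begin{proof}
The PD matrices $C_S=A_{11|S}$ decrease as $S$ grows. Add $C_4$ to the first
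diagonal block of $A[\set{123}]$, and apply \Kot's inequality to the sets
$\set{12}$ and $\set{13}$. This gives the second inequality in
\begin{align*}
 \det C_4\,\det C_\emptyset
 &\le\det(C_{23}+C_4)\det(C_\emptyset+C_4)\\
 &\le e^{\kappa(2,3)}\det(C_2+C_4)\det(C_3+C_4).
\end{align*}
For $j=2,3$ we have $C_j^{-1}+C_4^{-1}\le2C_{j4}^{-1}$, so
\[
 \det(C_j+C_4)=\det C_j\,\det C_4\,\det(C_j^{-1}+C_4^{-1})
 \le2^me^{\kappa(1,4|j)}\det C_4 .
\]
Since $\det C_\emptyset/\det C_4=e^{\kappa(1,4)}$, the claim follows from
\eqref{eq:R1}.
\end{proof}

We use the lemma to control nearly singular matrices, uniformly in the sizes
of the blocks.

\begin{cor}\label{cor:large}
If $A$ is normalized and $t_1,t_2,\ldots$ are the eigenvalues of
$A_{41}^*A_{41}$, then
\[
 \sum_{t_l\ge15/16}\psi(t_l)\le
 2\bigl(\kappa(1,4\,|\,2)+\kappa(1,4\,|\,3)+\kappa(2,3)\bigr).
\]
\end{cor}
\begin{proof}
Call the left side $\Sigma$, and suppose it has $m$ terms. Then
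$m\log4\le\Sigma/2$. Compress the first block to the span of the $m$
corresponding eigenvectors. This turns $\kappa(1,4)$ into $\Sigma$, and by
\Kot's inequality it does not increase any term on the right. Now apply
Lemma~\ref{lem:R1}.
\end{proof}

\section{Ratios from linear equations in projections}\label{sec:lin}
A {\em projection} is a self-adjoint idempotent. A {\em linear system} $\cL$
is a finite list of equations
\begin{equation}\label{eq:L}
 b_0\,1+\sum_{i\in J}b_iE_i=0
\end{equation}
with integer coefficients, in finitely many unknown projections $E_i$. It is
convenient to number the unknowns as $J=\set{5,6,\ldots}$.

Let $\fA$ be the universal unital $C^*$-algebra generated by projections
$E_i$, $i\in J$. Consider a sequence of finite-dimensional representations
$\pi_k$ of $\fA$ and positive semidefinite (PSD) matrices $W_k$ such that
\[
 \|W_k\|_2=1,\qquad
 \|\pi_k(E_i)W_k-W_k\pi_k(E_i)\|_2\to0,\qquad
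 \|\pi_k(L)W_k\|_2\to0
\]
for every $i\in J$ and every left side $L$ of \eqref{eq:L}. If
\[
 \tau(a)=\lim_k\tr\bigl(W_k\pi_k(a)W_k\bigr)
\]
exists for all $a\in\fA$, as it does along a subsequence, we call $\tau$ a
{\em limit solution} of $\cL$. The commutator condition extends from the
generators to all of $\fA$, so $\tau$ is a tracial state. It is faithful on
the quotient $\fA_\tau$ of $\fA$ by the ideal $\set{a:\tau(a^*a)=0}$, and
the equations of $\cL$ hold exactly in $\fA_\tau$. A diagonal argument shows
that the limit solutions form a weak$^*$ compact set, possibly empty.

We first rewrite $\cL$ as a list of equations
\begin{equation}\label{eq:unit}
 \sum_{j\in S}x_j=1\qquad(S\in\cS)
\end{equation}
in unknowns $x_j$, $j\in X$, which need not be projections. Begin with the
indices $2$ and $3$ and, for each $i\in J$, the index $i$ and a new index
$i'$. Put the sets $\set2$, $\set3$ and $\set{i,i'}$ in $\cS$, and let $x_i$
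stand for $E_i$. From distinct unknowns $x,y$, one further equation of type
\eqref{eq:unit} defines a new unknown equal to $1-x$ or to $1-x-y$.
Repeating this, we can form copies $1-(1-x)$, sums $1-(1-x-y)$ and negatives
$1-x-x_2$. So each left side of \eqref{eq:L} can be represented by a new
unknown $x_j$, and we make it vanish by putting $\set{j,2}$ in $\cS$. The
result has two properties.
\begin{itemize}
\item[(S1)] Every solution of $\cL$ extends to a solution of
\eqref{eq:unit}, in which each $x_j$ is a fixed integer combination of $1$
and the $E_i$.
\item[(S2)] Every equation of $\cL$ is a linear combination of the equations
\eqref{eq:unit}.
\end{itemize}

Number the indices so that $N$ is the disjoint union of $X$ and $\set{1,4}$,
and set
\begin{align*}
 \mu&=\kappa(1,2)+\kappa(2,4),\\
 \Phi&=\sum_{S\in\cS}\kappa(1,4\,|\,S)
   +\sum_{\substack{i,j\in X\\ i<j}}\kappa(i,j)
   +\sum_{i\in J}\bigl(\kappa(i,i'\,|\,1)+\kappa(i,i'\,|\,4)\bigr).
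\end{align*}
Given weights $c_i\ge0$ and numbers $\eps>0$ and $k\ge1$, we consider the
inequality
\begin{equation}\label{eq:main}
 \kappa(1,4)\le\sum_{i\in J}c_i\,\kappa(1,4\,|\,i')+\eps\mu+k\Phi .
\end{equation}
The three terms subtracted in \eqref{eq:R1} all occur in $\Phi$. Hence
\eqref{eq:main} has the form $R_1K\le1$ with $K\in\cK_n$. The next two
propositions relate its validity to the weighted sum of the traces of the
$E_i$ in a solution of $\cL$.

\begin{prop}\label{prop:false}
There is a rational $\gamma>0$, depending only on $\cL$, with the following
property. If $\cL$ has a solution in $d$-by-$d$ matrices with
\[
 \frac1d\sum_{i\in J}c_i\tr E_i+\gamma\eps<1,
\]
then some partitioned PD matrix violates \eqref{eq:main} for every $k$.
\end{prop}
\begin{proof}
Extend the solution by (S1). Define a normalized Hermitian matrix with
$d$-by-$d$ blocks by $A_{41}=s^2I$, by $A_{ij}=0$ for distinct $i,j\in X$,
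and, for $j\in X$, by
\[
 A_{4j}=sx_j,\qquad
 A_{j1}=\begin{cases}
 sx_j&\text{if $j=i$ or $j=i'$ with $i\in J$,}\\
 sI&\text{otherwise.}\end{cases}
\]
The norms $\|x_j\|$ are bounded in terms of $\cL$, so we can fix
$s\in(0,1)$, depending only on $\cL$, for which $\|A-I\|<1$.

In all cases $A_{4j}A_{j1}=s^2x_j$, so $A_{41|S}=0$ for $S\in\cS$. Also
$A_{ii'|1}=A_{ii'|4}=-s^2E_i(I-E_i)=0$. Thus $\Phi=0$. Next,
\[
 A_{41|i'}=s^2E_i,\qquad A_{11|i'}=A_{44|i'}=I-s^2(I-E_i),
\]
and \eqref{eq:schur} gives
\[
 \kappa(1,4)=d\psi(s^4),\qquad
 \kappa(1,4\,|\,i')=\psi(s^4)\tr E_i,\qquad
 \mu=2d\psi(s^2).
\]
Any rational $\gamma\ge2\psi(s^2)/\psi(s^4)$ will do.
\end{proof}

\begin{prop}\label{prop:true}
Suppose that $\sum_{i\in J}c_i\tau(E_i)>1$ for every limit solution $\tau$
of $\cL$. Then for each $\eps>0$ there is an integer $k$ such that
\eqref{eq:main} holds for all partitioned PD matrices.
\end{prop}
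\begin{proof}
Suppose instead that for each positive integer $k$ some normalized matrix
$A$ violates \eqref{eq:main}. We suppress the dependence on $k$ and put
$g=\kappa(1,4)$. Then
\[
 g>0,\qquad \eps\mu<g,\qquad \Phi<g/k .
\]
Write $Y\approx Z$ when $\|Y-Z\|_2^2=o(g)$ as $k\to\infty$. This relation is
preserved by sums, adjoints and multiplication by matrices of bounded
operator norm. For $j\in X$ put
\[
 T=A_{41},\qquad T_j=A_{4j}A_{j1},\qquad P=T^*T,\qquad P_j=T_j^*T_j .
\]
We construct a limit solution from these matrices.

\smallskip
{\em Step 1: approximate equations.}
By \eqref{eq:lower}, $A_{ji|S}\approx0$ whenever $\kappa(i,j\,|\,S)$ occurs
in $\Phi$. In particular $A[S]\approx I$ for $S\subs X$. We have
\[
 T-\sum_{j\in S}T_j=A_{41|S}
 +\bigl(A_{4S}A[S]^{-1/2}\bigr)(I-A[S])\bigl(A[S]^{-1/2}A_{S1}\bigr),
\]
and the two outer factors in the last term are contractions. Hence
\begin{equation}\label{eq:Tsum}
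 T\approx\sum_{j\in S}T_j\qquad(S\in\cS).
\end{equation}
Let $i\in J$. From $A_{ii'}\approx A_{ii'|1}\approx A_{ii'|4}\approx0$ we
obtain $A_{i1}A_{1i'}\approx0$ and $A_{i4}A_{4i'}\approx0$. Therefore
$T_iT_{i'}^*\approx0$ and $T_i^*T_{i'}\approx0$. Since
$T\approx T_i+T_{i'}$, it follows that
\begin{equation}\label{eq:P}
 T^*T_i\approx P_i,\qquad P\approx P_i+P_{i'},\qquad
 \tr(P_{i'}P_i)=\|T_iT_{i'}^*\|_2^2=o(g).
\end{equation}

\smallskip
{\em Step 2: the projections.}
Let $E_i$ be the spectral projection of $D=P_i-P_{i'}$ for the positive
eigenvalues, and let $F=I-E_i$. The matrices $DE_i$ and $-FD$ are PSD, so
\[
 0\le\tr(P_{i'}DE_i)-\tr(FDP_i)
 =\tr(P_{i'}P_i)-\|E_iP_{i'}\|_2^2-\|FP_i\|_2^2 .
\]
Thus $E_iP_{i'}\approx0$ and $FP_i\approx0$. With \eqref{eq:P}, and after
taking adjoints, this gives
\begin{equation}\label{eq:EP}
 E_iP\approx P_i\approx PE_i .
\end{equation}
For each equation \eqref{eq:L}, (S2) and \eqref{eq:Tsum} give
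$b_0T+\sum b_iT_i\approx0$. Multiplying on the left by $T^*$, we get
\begin{equation}\label{eq:LP}
 \Bigl(b_0I+\sum_{i\in J}b_iE_i\Bigr)P\approx0 .
\end{equation}

\smallskip
{\em Step 3: the matrix $W$.}
Let $\eta=\frac12\min(\eps,1)$. Fix a Lipschitz function $w\ge0$ on $[0,1]$
with $w^2\le\psi$, and with equality on $[\eta^2,15/16]$. Put $W=w(P)$.
Since $g=\tr\psi(P)$, we have $\|W\|_2^2\le g$.

By Corollary~\ref{cor:large}, the eigenvalues of $P$ above $15/16$
contribute at most $2\Phi=o(g)$ to $g$. Let $Q$ be the spectral projection
of $P$ for $[0,\eta^2)$, so that $\|QT^*\|\le\eta$. On this interval
$\psi(t)\le2t$. Using $T\approx T_2$ and $\|T\|_2^2\le g$, we find that the
eigenvalues in the interval contribute at most
\begin{align*}
 2\tr(QT^*T)&\le2\,|\tr(QT^*A_{42}A_{21})|+2\|T\|_2\|T-T_2\|_2\\
 &\le2\eta\|A_{42}\|_2\|A_{21}\|_2+o(g)\le\eta\mu+o(g).
\end{align*}
Consequently
\begin{equation}\label{eq:W}
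 \|W\|_2^2\ge g-\tfrac12\eps\mu-o(g)\ge\tfrac12g-o(g).
\end{equation}

\smallskip
{\em Step 4: the limit solution.}
Let $C$ be the Lipschitz constant of $w$. For Hermitian $Y,Z$ with spectra
in $[0,1]$ and any matrix $E$,
\begin{equation}\label{eq:lip}
 \|w(Y)E-Ew(Z)\|_2\le C\|YE-EZ\|_2 ,
\end{equation}
as one sees entry by entry in eigenbases of $Y$ and $Z$. So \eqref{eq:EP}
gives $E_iW\approx WE_i$. Since $0\le w(t)\le Ct$, the matrix $W$ is $P$
times a matrix of norm at most $C$, and \eqref{eq:LP} remains true with $W$
in place of $P$. In view of \eqref{eq:W}, the projections $E_i$ and the
matrices $W/\|W\|_2$ define a limit solution $\tau$ along a subsequence,
with $\tau(E_i)=\lim\|E_iW\|_2^2/\|W\|_2^2$.

Let $Y_i=A_{41|i'}^*A_{41|i'}$. As $A_{41|i'}=T-T_{i'}\approx T_i$, we have
$Y_i\approx P_i\approx PE_i$, and so $Y_iE_i\approx E_iP$. By
\eqref{eq:lower} and \eqref{eq:lip},
\[
 \kappa(1,4\,|\,i')\ge\tr\psi(Y_i)\ge\|w(Y_i)E_i\|_2^2
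 \ge\|E_iW\|_2^2-o(g).
\]
Since $A$ violates \eqref{eq:main}, this and \eqref{eq:W} yield
\[
 \sum_{i\in J}c_i\|E_iW\|_2^2\le g-\eps\mu+o(g)\le\|W\|_2^2+o(g).
\]
Dividing by $\|W\|_2^2$ gives $\sum c_i\tau(E_i)\le1$, a contradiction.
\end{proof}

\section{A universal system of equations}\label{sec:univ}
In this section an {\em algebra} is a unital $C^*$-algebra with a faithful
tracial state $\tau$. Matrix algebras over it carry the normalized trace.

A {\em game} $G$ consists of a set $V=\set{0,\ldots,m-1}$, a partition of
$V$ into classes, and a set of {\em forbidden} pairs $(i,j)\in V^2$. A
{\em perfect strategy} in an algebra is a family of projections $F_i$,
$i\in V$, that sum to $1$ over each class and satisfy $F_iF_j=0$ for each
forbidden pair. We use $\mathrm{MIP}^*=\mathrm{RE}$ in the following form.

\begin{thm}\label{thm:mip}
\cite{mip} From a Turing machine $M$ one can compute a game $G(M)$ with the
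following properties.
\begin{itemize}
\item[(a)] If $M$ halts on the empty input, then $G(M)$ has a perfect
strategy in complex matrices of some finite order.
\item[(b)] If $M$ does not halt, then
\[
 \sum_{(i,j)\ \mathrm{forbidden}}\tr(WB_iWB_j)\ge\tfrac12
\]
whenever the $B_i$ are PSD matrices summing to $I$ over each class and $W$
is PSD with $\|W\|_2=1$.
\end{itemize}
\end{thm}

To translate from \cite{mip}, let $V$ be the disjoint union of the two
players' sets of question--answer pairs, with one class for each question.
Forbid the losing pairs whose questions are asked together with positive
probability. The sum in (b) is at least the losing probability of the
strategy with state $\operatorname{vec}W$ and measurements $B_i$ and
$B_j^T$. So (b) follows from the bound $\frac12$ on the entangled value. In
the halting case, \cite{mip} provides a finite-dimensional strategy of value
$1$ that is projective and consistent (a PCC strategy). Its projections
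commute with the reduced density matrix, and their restrictions to the
support of that matrix give (a).

The size of $G(M)$ grows with $M$. To keep $n$ fixed we will store the game
in the digits of one number. Storing an instance in a numerical parameter is
also the idea of Fu, Miller and Slofstra \cite{fms}, in their work on
quantum correlations of constant size. The first step is to reduce the
number of unknowns. A {\em word} is a product of the six letters
\[
 a_1=u,\quad a_2=u^*,\quad a_3=e,\quad a_4=1-e,\quad a_5=p,\quad a_6=1-p,
\]
where $u$ is an unknown unitary and $e,p$ are unknown projections.

\begin{lem}\label{lem:words}
From a game $G$ one can compute a finite list of words with the following
properties. If the words vanish for some $u,e,p$ in an algebra, then $G$ has
a perfect strategy in that algebra. If $G$ has a perfect strategy in $\fM$,
then the words vanish for some $u,e,p$ in $M_m(\fM)$.
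\end{lem}
\begin{proof}
For $i\in V$ put $p_i=u^ipu^{-i}$ and $e_i=u^{-i}eu^i$. The list consists of
\begin{itemize}
\item $pu^ip$ for $0<i<m$, and $(1-p_0)\cdots(1-p_{m-1})$;
\item $(1-p)e_ip$ for $i\in V$;
\item $e_ie_jp$ for each forbidden pair, and for distinct $i,j$ in the same
class;
\item $\bigl(\prod_{i\in C}(1-e_i)\bigr)p$ for each class $C$.
\end{itemize}
Suppose these vanish. By the first line, the $p_l$ are mutually orthogonal
and sum to $1$. By the second, $p$ commutes with each $e_i$. By the last
two, the projections $e_ip$ sum to $p$ over each class and are orthogonal on
forbidden pairs. Hence $F_i=\sum_{l\in V}u^le_ipu^{-l}$ is a perfect
strategy.

Conversely, given a perfect strategy, let $u$ be the cyclic shift taking
position $i$ to position $i+1$, let
$p=\operatorname{diag}(1,0,\ldots,0)$, and let
$e=\operatorname{diag}(F_0,\ldots,F_{m-1})$.
\end{proof}

For each word $a_{i_l}\cdots a_{i_1}$ in the list, write down the digits
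$0,i_1,\ldots,i_l,7$. Concatenate these strings, and put $b$ zeros in front,
with $b$ so large that the total length $\ell$ is at most $24^b$. Repeat the
result periodically to get a sequence $j_0,j_1,\ldots$, and define
\begin{equation}\label{eq:lambda}
 \lambda_k=\sum_{i\ge0}\frac{3j_{k+i}}{24^{i+1}},\qquad \lambda(G)=\lambda_0 .
\end{equation}
Then $0<\lambda_k<1$ and $24\lambda_k=3j_k+\lambda_{k+1}$. The number
$\lambda(G)$ is rational, computable from $G$, and at most $1/\ell$. It lies
in the Cantor set $\Gamma$ of all sums $\sum_{i\ge0}3j_i24^{-i-1}$ with
digits in $\set{0,\ldots,7}$. This set has measure zero.

We now define a system $\cU$ that does not depend on $G$. Its unknowns are
projections $e,p,f,f',d_0,\ldots,d_7$, unitaries $u,z$, self-adjoint
elements $x,y$ with $\|y\|\le1$, and further elements $r,h,h'$. Its
equations are
\begin{gather}
 za=az,\qquad ha=ah\qquad(a=u,e,p),\label{eq:U1}\\
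 x-f=2(h^*h-hh^*),\qquad x^2-f'=2(h'^*h'-h'h'^*),\qquad yf=xf,\label{eq:U2}\\
 \sum_{j=0}^7d_j=1,\qquad d_jy=yd_j,\qquad
 z^*yz=24y-3\sum_{j=0}^7jd_j,\label{eq:U3}\\
 z^*rz=d_0+\sum_{j=1}^6a_jrd_j,\qquad rd_7=0 .\label{eq:U4}
\end{gather}
Informally, $z$ advances a clock, $y$ holds the unread digits, the $d_j$
report the current digit, and $r$ accumulates a word. For a solution in an
algebra, and a real number $\lambda$, put
\[
 \Delta_\lambda=\tau(f')-2\lambda\tau(f)+\lambda^2 .
\]
As in \cite{dpp}, a vanishing variance will force an operator to be a
scalar.

\begin{lem}\label{lem:sound}
Every solution of $\cU$ in an algebra has $\Delta_\lambda\ge0$. If
$\lambda>0$ and $\Delta_\lambda=0$, then $\lambda\in\Gamma$. If in addition
$\lambda=\lambda(G)$, then $G$ has a perfect strategy in that algebra.
\end{lem}
\begin{proof}
Taking traces in \eqref{eq:U2} gives
$\Delta_\lambda=\tau((x-\lambda)^2)\ge0$. Suppose equality holds, with
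$\lambda>0$. Then $x=\lambda$, $\tau(f)=\lambda$ and $yf=\lambda f$, so
$\lambda$ is in the spectrum of $y$. The elements $y,d_0,\ldots,d_7$
commute, and $z^*yz$ has the same spectrum as $y$. So by \eqref{eq:U3},
whenever $t$ is in this spectrum, so is $24t-3j$ for some digit $j$.
Iterating, and using $\|y\|\le1$, we get $\lambda\in\Gamma$.

Now let $\lambda=\lambda(G)$, and put $f_k=z^kf$. We claim that
\[
 yf_k=\lambda_kf_k,\qquad d_jf_k=0\quad(j\ne j_k),\qquad d_{j_k}f_k=f_k .
\]
The first equation holds for $k=0$. If it holds for $k$, then by
\eqref{eq:U3}
\[
 (z^*yz)\,d_jf_k=\bigl(3(j_k-j)+\lambda_{k+1}\bigr)d_jf_k .
\]
For $j\ne j_k$ the scalar on the right has modulus greater than $1$, which
forces $d_jf_k=0$. Hence $d_{j_k}f_k=f_k$, and the case $j=j_k$ reads
$yf_{k+1}=\lambda_{k+1}f_{k+1}$. This proves the claim.

By \eqref{eq:U4} and \eqref{eq:U1}, the digits therefore act as follows. If
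$j_k=0$, then $rf_{k+1}=f_{k+1}$. If $1\le j_k\le6$ and $rf_k=vf_k$ for a
word $v$, then
\[
 rf_{k+1}=za_{j_k}rf_k=a_{j_k}vf_{k+1}.
\]
If $j_k=7$, then $rf_k=rd_7f_k=0$. So for each word $v$ in the list of
Lemma~\ref{lem:words} there is a $k$ with $vf_k=0$. Since $z$ commutes with
$v$, we have $vf=0$. Since $h$ commutes with $v^*v$, equation \eqref{eq:U2}
now gives
\[
 \lambda\tau(v^*v)=\tau(v^*vf)+2\tau\bigl(v^*v(h^*h-hh^*)\bigr)=0 .
\]
Thus $v=0$, and Lemma~\ref{lem:words} applies.
\end{proof}

\begin{lem}\label{lem:complete}
If $G$ has a perfect strategy in $\fM$, then $\cU$ has a solution by
contractions in a matrix algebra over $\fM$, with $\Delta_{\lambda(G)}=0$.
\end{lem}
\begin{proof}
Write $\lambda=\lambda(G)$, and take $u,e,p\in M_m(\fM)$ from
Lemma~\ref{lem:words}. Define $r_0=0$, and let $r_{k+1}$ be $1$,
$a_{j_k}r_k$ or $0$ according as $j_k=0$, $1\le j_k\le6$ or $j_k=7$. This
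sequence has period $\ell$. When $j_k=7$, the element $r_k$ is a word of the
list, and so is $0$.

Choose a positive integer $D$ for which $D\lambda$ and $D\lambda^2$ are
integers. We use $D$-by-$D$ matrices over $M_m(\fM)$, with $u,e,p$ repeated
along the diagonal. Since $\lambda\ell\le1$, there is a permutation matrix
$z$ having $D\lambda$ cycles of length $\ell$ and fixing all other
positions. Number each cycle $0,\ldots,\ell-1$ in the direction of $z$.

The matrices $y,d_j,r,f$ are diagonal. At position $k$ of a cycle, take
$y=\lambda_k$, $d_{j_k}=1$ and $r=r_k$, and take $f=1$ if $k=0$. At a fixed
position, take $d_0=1$ and $r=1$. All other entries are $0$. Let
$x=\lambda$, and let $f'$ be a diagonal $0,1$ matrix with $D\lambda^2$ ones.
Then \eqref{eq:U3} and \eqref{eq:U4} hold, $yf=xf$, and $\Delta_\lambda=0$.

The diagonal entries of $x-f$ lie in $[-1,1]$ and sum to $0$. They can
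therefore be ordered so that all partial sums $s_1,\ldots,s_D$ lie in
$[-1,1]$. Let $h$ send the $i$th position in this order to the next one,
cyclically, with weight $\sqrt{(1+s_i)/2}$. Then $2(h^*h-hh^*)=x-f$.
Construct $h'$ from $x^2-f'$ in the same way. Finally, \eqref{eq:U1} holds
because $z$ and $h$ have scalar entries.
\end{proof}

It remains to make the equations linear. A {\em symmetry} is a self-adjoint
unitary, that is, an element $2E-1$ with $E$ a projection. We break products
into products of commuting symmetries, in the spirit of Slofstra's
embeddings into solution groups \cite{slofstra}.

\begin{lem}\label{lem:linear}
There is a linear system $\cL$, with unknowns including $E_5$, $E_6$, a
projection $q$ and a symmetry $\sigma$, that has the following properties.
\begin{itemize}
\item[(a)] For every solution of $\cL$ in an algebra $\fM$, we have
$\sigma q\sigma=1-q$, and $\cU$ has a solution in $q\fM q$ with $f=1-E_5$
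and $f'=E_6$.
\item[(b)] Every solution of $\cU$ by contractions in $\fM$ yields a
solution of $\cL$ in $M_4(\fM)$ with $2\tau(1-E_5)=\tau(f)$ and
$2\tau(E_6)=\tau(f')$.
\end{itemize}
\end{lem}
\begin{proof}
We first express the unknowns of $\cU$ by symmetries, using new symmetries
for each unknown. Replace each projection by $\frac12(1+g)$, each of $x,y$
by $\frac12(g_1+g_2)g_3$, and each of $u,z,r,h,h'$ by
\[
 \tfrac12(g_1+g_2)g_3+\tfrac12(g_4+g_5)g_6\,g_7g_8g_9 .
\]
The condition $\|y\|\le1$ is now automatic. All other conditions of $\cU$,
including unitarity and self-adjointness, become equations
\begin{equation}\label{eq:group}
 \sum_vb_v\,v=0
\end{equation}
with integer coefficients, where $v$ runs over monomials in the symmetries.
Any solution of \eqref{eq:group} gives a solution of $\cU$.

Conversely, a solution of $\cU$ by contractions, repeated twice along the
diagonal of $M_2(\fM)$, comes from a solution of \eqref{eq:group}. Indeed,
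for a self-adjoint contraction $Y$ we have
$Y\oplus Y=\frac12(g_1+g_2)g_3$, where
\[
 g_1,g_2=\begin{bmatrix}Y&\pm\sqrt{1-Y^2}\\ \pm\sqrt{1-Y^2}&-Y\end{bmatrix},
 \qquad g_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
A general contraction is split into its real and imaginary parts, and the
imaginary unit is the product of the three Pauli matrices.

We now define $\cL$. Its unknowns include a projection $q$, two projections
$G^+,G^-$ for each symmetry $g$, and a symmetry $\sigma_v$ for each final
segment $v$ of a monomial in \eqref{eq:group}. We write $\sigma$ for the
symmetry belonging to the empty monomial. With one more unknown symmetry
$\sigma'$, impose
\[
 G^++G^-=q,\qquad 3(2q-1)+4\sigma=5\sigma',\qquad \sum_vb_v\sigma_v=0,
\]
the last for each equation \eqref{eq:group}. For each final segment of the
form $gv$, introduce six new projections $H_1,\ldots,H_6$ and impose
\begin{gather*}
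 H_1+H_2+H_3+H_4=1,\\
 \sigma_v=H_1-H_2+H_3-H_4,\qquad \sigma_{gv}=H_1-H_2-H_3+H_4,\\
 G^++H_5=H_1+H_2,\qquad G^-+H_6=H_3+H_4 .
\end{gather*}
Finally, require $1-E_5$ and $E_6$ to equal the projections $G^+$ attached
to $f$ and $f'$, respectively.

For (a), recall that projections whose sum is a projection are mutually
orthogonal. Squaring the equation for $\sigma'$ shows that $\sigma$
anticommutes with $2q-1$, so $\sigma q\sigma=1-q$. The elements $g=G^+-G^-$
are symmetries of $q\fM q$, and
\[
 q\sigma_{gv}\sigma_v=(G^++G^-)(H_1+H_2-H_3-H_4)=g .
\]
Thus $q\sigma_{gv}=gq\sigma_v$. By induction $q\sigma_v=v\sigma$, where $v$
is evaluated in $q\fM q$. So $\sum b_v\sigma_v=0$ implies \eqref{eq:group}
in $q\fM q$.

For (b), start from a solution of \eqref{eq:group} in $M_2(\fM)$, and take
\[
 q=1\oplus0,\qquad G^\pm=\tfrac12(1\pm g)\oplus0,\qquad
 \sigma_v=\begin{bmatrix}0&v\\v^*&0\end{bmatrix}.
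\]
Then $\sum b_v\sigma_v=0$, and $\frac15(3(2q-1)+4\sigma)$ is a symmetry. The
product $\sigma_{gv}\sigma_v=g\oplus v^*gv$ is self-adjoint, so its two
factors commute. Let $H_1,\ldots,H_4$ be their joint spectral projections.
Then $H_1+H_2=\frac12(1+\sigma_{gv}\sigma_v)\ge G^+$, and similarly
$H_3+H_4\ge G^-$. This determines $H_5$ and $H_6$.
\end{proof}

\section{Undecidability of $\cA_n^\infty$}
Fix the system $\cL$ of Lemma~\ref{lem:linear}. Let $n_0$ be the number of
indices that Section~\ref{sec:lin} assigns to it, and let $\gamma$ be the
constant of Proposition~\ref{prop:false}. Unused indices do not affect
boundedness, so what follows applies to every $n\ge n_0$.

A solution of $\cL$ in an algebra $\fM$ has $\tau(q)=\frac12$, and gives a
solution of $\cU$ in $q\fM q$ with the tracial state $2\tau$. For
$0<\lambda<1$, this solution has
\begin{equation}\label{eq:Delta}
\begin{split}
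 \Delta_\lambda&=2\tau(E_6)-4\lambda\bigl(1-\tau(E_5)\bigr)+\lambda^2\\
 &=\lambda(4-\lambda)\left(\frac{4}{4-\lambda}\tau(E_5)
   +\frac{2}{\lambda(4-\lambda)}\tau(E_6)-1\right).
\end{split}
\end{equation}
For $0<\delta<1$ and $k\ge1$, consider \eqref{eq:main} with
\[
 c_5=\frac{4(1-\delta)}{4-\lambda},\qquad
 c_6=\frac{2(1-\delta)}{\lambda(4-\lambda)},\qquad
 \eps=\frac{\delta}{2\gamma},
\]
and all other $c_i$ equal to $0$. Let $R_{\lambda,\delta,k}$ be the ratio
whose value is the exponential of the left side minus the right side. It has
the form $R_1K$ with $K\in\cK_n$, and its exponents are fixed rational
functions of $\lambda,\delta,k$. Put
\[
 \Lambda=\set{\lambda\in(0,1):
 R_{\lambda,\delta,k}\in\cA_n^\infty\text{ for some }\delta\text{ and }k},
\]
and abbreviate $\lambda(G(M))$ to $\lambda(M)$.

\begin{prop}\label{prop:halt}
If $M$ halts, then $\lambda(M)\notin\Lambda$. If $M$ does not halt, then
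$\lambda(M)\in\Lambda$, and $\delta$ and $k$ can be chosen rational.
Moreover, $(0,1)\setminus\Gamma\subs\Lambda$.
\end{prop}
\begin{proof}
Suppose $M$ halts. By Theorem~\ref{thm:mip}(a), Lemma~\ref{lem:complete} and
Lemma~\ref{lem:linear}(b), $\cL$ has a matrix solution with
$\Delta_{\lambda(M)}=0$. By \eqref{eq:Delta} it satisfies
\[
 \sum c_i\tau(E_i)+\gamma\eps=1-\delta/2<1
\]
for every $\delta$. Proposition~\ref{prop:false} shows that
$\lambda(M)\notin\Lambda$.

For the other assertions, note first that every limit solution $\tau$ has
$\Delta_\lambda\ge0$, by Lemmas~\ref{lem:linear}(a) and~\ref{lem:sound}
applied to $\fA_\tau$. Suppose that none has $\Delta_\lambda=0$. By
compactness and \eqref{eq:Delta}, there is then a small rational $\delta$
for which $\sum c_i\tau(E_i)>1$ for all limit solutions.
Proposition~\ref{prop:true} supplies an integer $k$ with
$R_{\lambda,\delta,k}\in\cA_n^\infty$. By Lemma~\ref{lem:sound}, this covers
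every $\lambda\notin\Gamma$.

It remains to show that $M$ halts if some limit solution $\tau$ has
$\Delta_{\lambda(M)}=0$. In that case Lemma~\ref{lem:sound} gives a perfect
strategy $(F_i)$ for $G(M)$ in $q\fA_\tau q$. Then $(F_i+\sigma F_i\sigma)$
is a perfect strategy in $\fA_\tau$. Lift its projections to positive
elements $B_i\in\fA$. We can arrange that they sum to $1$ over each class,
as follows. If their sum over a class is $Z$, add $(1-Z)_+$ to one of them,
so that the new sum $Z'$ is at least $1$. Then multiply each on both sides
by $Z'^{-1/2}$. The images in $\fA_\tau$ are unchanged.

Let $\pi_k,W_k$ define $\tau$. For every forbidden pair,
\[
 \tr\bigl(W_k\pi_k(B_i)W_k\pi_k(B_j)\bigr)\to\tau(B_iB_j)=0 .
\]
By Theorem~\ref{thm:mip}(b), $M$ halts.
\end{proof}

\begin{thm}\label{thm:main}
For each $n\ge n_0$, the ratios with integer exponents that belong to
$\cA_n^\infty$ do not form a recursively enumerable set. In particular,
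membership in $\cA_n^\infty$ is undecidable. The same is true for ratios of
the form $R_1K$, with $K$ given as a product of positive rational powers of
\Kot\ ratios.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:halt}, $M$ fails to halt if and only if
$R_{\lambda(M),\delta,k}\in\cA_n^\infty$ for some rational $\delta$ and $k$.
An enumeration of the bounded ratios $R_1K$ would thus yield an enumeration
of the machines that do not halt, which is impossible. Raising a ratio to a
positive integer power clears the denominators of its exponents and does not
affect membership.
\end{proof}

Thus no effective system of axioms and rules of inference produces exactly
the determinantal inequalities for $n$ blocks. For given block sizes,
validity is decidable by Tarski's theorem. It follows that the size of the
smallest counterexample to a false inequality has no computable bound in
terms of the exponents.

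Descriptions that use arbitrary real constants are ruled out as well. Recall
that an expansion of the real field is {\em o-minimal} if each subset of
$\RR$ definable in it, with parameters, is a finite union of points and
intervals. The real field with exponentiation is o-minimal \cite{wilkie},
and $\log(\cA_n)$ is definable in it.

\begin{thm}\label{thm:omin}
For $n\ge n_0$, the cone $\log(\cA_n^\infty)$ is not definable in any
o-minimal expansion of the real field. In particular, it is not
semialgebraic over $\RR$.
\end{thm}
\begin{proof}
Otherwise $(0,1)\setminus\Lambda$ would be definable. It lies in $\Gamma$,
which contains no interval, so it would be finite. Whether a rational number
belongs to a fixed finite set is decidable. Proposition~\ref{prop:halt}
would then decide the halting problem.
\end{proof}

Let $\fM$ be a von Neumann algebra with a faithful normal tracial state
$\tau$. The Fuglede--Kadison determinant of a positive invertible matrix $B$
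over $\fM$ is $\exp((\tr\otimes\tau)\log B)$ \cite{fk}. It satisfies Schur's
formula and \Kot's inequality, but it does not satisfy all the inequalities
that hold for matrices.

\begin{thm}\label{thm:fk}
For $n\ge n_0$, there are a ratio $R\in\cA_n^\infty$ with integer exponents,
such an algebra $\fM$, and a positive invertible $A\in M_n(\fM)$, for which
$R(A)>1$ when minors are taken to be Fuglede--Kadison determinants.
\end{thm}
\begin{proof}
Some machine $M$ does not halt although $G(M)$ has a perfect strategy in
such an algebra. This is the standard way in which \cite{mip} refutes the
Connes embedding conjecture, and we recall the argument. For each $l$, one
can decide whether there is a functional on the monomials in the $F_i$ of
degree at most $2l$ that is unital, tracial, bounded by $1$, nonnegative on
Hermitian squares, and compatible with the equations of a perfect strategy.
By compactness and the GNS construction, a perfect strategy exists exactly
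when there is such a functional for every $l$. So the machines whose games
have no perfect strategy can be enumerated. None of them halts, and
therefore they cannot be all the machines that do not halt.

For such an $M$, choose rational $\delta,k$ with
$R_{\lambda(M),\delta,k}\in\cA_n^\infty$. Lemmas~\ref{lem:complete}
and~\ref{lem:linear}(b) give a solution of $\cL$ in a von Neumann algebra,
with $\Delta_{\lambda(M)}=0$. The proof of Proposition~\ref{prop:false} uses
only \eqref{eq:schur}, and applies with $\tau$ in place of $\tr$ and $1$ in
place of $d$. It produces $A$ with $R_{\lambda(M),\delta,k}(A)>1$. Let $R$
be a suitable power of this ratio.
\end{proof}

\section{The case of $1$-by-$1$ blocks}
We return to the semigroups of \cite{hall}, and now indicate the field
$\FF=\RR$ or $\CC$. For a matrix $B$ with $n$ columns, let $\nt(B)$ be the
vector of the nullities of its sets of columns. A ratio is {\em homogeneous}
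if it equals $1$ on all diagonal PD matrices. The semigroup $\cD_n(\FF)$
consists of the homogeneous ratios $R$ with $\log(R)^T\nt(B)\ge0$ for all
$B$ over $\FF$. It contains $\cB_n(\FF)$ by \cite[Theorem~1]{hall}. As input
to an algorithm, a ratio is a list of sets with their nonzero integer
exponents, written in binary.

We need an effective \L ojasiewicz inequality, of which the following is a
special case.

\begin{thm}\label{thm:loj}
\cite[Theorem~1]{bm} Let $\Omega\subs\RR^\nu$ be a compact real algebraic
set, and let $f,g$ be polynomials such that $g$ vanishes at every zero of
$f$ in $\Omega$. Suppose that $f$, $g$ and the equations of $\Omega$ have
degree at most $d$, where $d\ge2$, and integer coefficients of at most $b$
bits. Then $|g|^L\le C|f|$ on $\Omega$, with $L=(8d)^{2(\nu+7)}$ and
$\log_2C\le b\,d^{O(\nu^2)}$.
\end{thm}

Let $\cM$ be a simple matroid of rank $3$ on $N$ in which every line misses
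at least three points. It has no coloop, so it is connected, and any two of
its elements lie in a common circuit \cite{oxley}. Call a pair of sets
$\set{S,T}$ {\em admissible} if each of them has at most $4$ or exactly
$n-1$ elements, and
\[
 \rk S+\rk T=\rk(S\cup T)+\rk(S\cap T).
\]
Let $K$ be the product of the \Kot\ ratios of all admissible pairs, and let
\[
 H(A)=\frac{A_{11}\cdots A_{nn}}{\det A}.
\]
The first half of the next proof is a quantitative form of the fact that the
rank function of a connected matroid is extreme among polymatroids
\cite{nguyen}.

\begin{prop}\label{prop:matroid}
There is an absolute integer constant $c$ such that, with $k=2^{n^c}$, the
ratio $Q_\cM=HK^k$ has the following properties. If $\cM$ is representable
over $\FF$, then $Q_\cM\notin\cD_n(\FF)$. Otherwise $Q_\cM\in\cA_n(\FF)$.
\end{prop}
\begin{proof}
If $B$ represents $\cM$, then $\log(K)^T\nt(B)=0$ and
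$\log(H)^T\nt(B)=3-n<0$. This proves the first assertion.

Suppose $\cM$ is not representable over $\FF$, and let $A$ be a normalized
PD matrix over $\FF$. Put $h(S)=-\log\det A[S]\ge0$ and $p=-\log K(A)$. We
must show that $h(N)\le kp$. The number $p$ is the sum of the nonnegative
quantities
\[
 h(S\cup T)+h(S\cap T)-h(S)-h(T)
\]
over the admissible pairs. Building up an independent set $S$ one element at
a time, we see that $h(S)\le p$.

Let $t_i=h(N)-h(N\setminus i)$. If $C$ is a circuit containing $i$, then
$\set{C,N\setminus i}$ is admissible, so
\[
 0\le t_i-h(C)+h(C\setminus i)\le p .
\]
As $C\setminus i$ is independent, $|t_i-h(C)|\le p$. By connectedness,
$|t_i-t_j|\le2p$ for all $i,j$. \Kot's inequality gives $h(N)\le\sum_it_i$,
and hence
\begin{equation}\label{eq:circ}
 h(N)\le n\bigl(\min_Ch(C)+3p\bigr),
\end{equation}
where $C$ runs over the circuits.

Let $\Omega$ be the set of $n$-by-$n$ matrices $B$ over $\FF$ with columns
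of unit length. On $\Omega$ define
\[
 f=\sum_{C\text{ a circuit}}\det(B^*B)[C],\qquad
 g=\prod_{S\text{ independent}}\det(B^*B)[S].
\]
There are at most $n^4$ circuits and $n^3$ independent sets. So $f$ and $g$
are integer polynomials in at most $2n^2$ real variables, whose degrees and
coefficient lengths are polynomial in $n$. A point with $f=0$ and $g\ne0$
would represent $\cM$. Since $0\le g\le1$, Theorem~\ref{thm:loj} gives
$g^L\le e^Lf$ with $L=2^{n^{O(1)}}$. Evaluating at a factorization $A=B^*B$,
we obtain
\[
 \min_Ch(C)\le4\log n-\log f\le4\log n+L+Ln^3p .
\]
With \eqref{eq:circ}, this yields $h(N)\le5n^4L(1+p)$. If $p\ge\frac18$, it
follows that $h(N)\le45n^4Lp$.

Suppose finally that $p<\frac18$. Let $Z=(z_{ij})$ be $A^{-1}$, scaled by a
diagonal congruence to have unit diagonal. For $i\ne j$ the pair
$\set{N\setminus i,N\setminus j}$ is admissible, and by Jacobi's identity
its \Kot\ ratio is $1-|z_{ij}|^2$. Thus $\|Z-I\|_2^2\le2p<\frac14$, and
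$\|Z^{-1}\|\le2$. Since $\det Z\le1$ and $\tr Z=n$,
\[
 h(N)=\log H(Z^{-1})\le\tr Z^{-1}-n=\tr\bigl(Z^{-1}(Z-I)^2\bigr)\le4p .
\]
So any $k\ge45n^4L$ suffices.
\end{proof}

\begin{exam}
The MacLane matroid is the affine plane of order $3$ with one point deleted.
It is representable over $\CC$ but not over $\RR$ \cite{oxley}. Its ratio is
therefore at most $1$ on all real $8$-by-$8$ PD matrices and unbounded on
the complex ones.
\end{exam}

The class $\exists\RR$ consists of the problems that reduce in polynomial
time to deciding whether a system of polynomial equations and inequalities
has a real solution. Their complements form the class $\forall\RR$.

\begin{thm}\label{thm:scalar}
With $n$ part of the input, membership in $\cA_n(\RR)$ and membership in
$\cB_n(\RR)$ are both $\forall\RR$-complete. Membership is
$\forall\RR$-hard for any sequence of sets lying between $\cA_n(\RR)$ and
$\cD_n(\RR)$.
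\end{thm}
\begin{proof}
Deciding whether a matroid of rank $3$ is representable over $\RR$ is
$\exists\RR$-complete \cite{kmm}. Simplifying the matroid and adding three
points in general position do not affect representability, and afterwards
every line misses at least three points. The ratio $Q_\cM$ can be written
down in polynomial time, so hardness follows from
Proposition~\ref{prop:matroid}.

For the upper bound, let $R$ be given. Introduce variables for Cholesky
factors of $A$ and of each listed $A[S]$, and compute powers by repeated
squaring. The set of values of $R$ is then the projection, onto one
coordinate, of the solution set of a system of quadratic equations and
inequalities of polynomial size. So the existence of a value greater than
$1$ is a question in $\exists\RR$.

Let $l$ be the length of the input. By quantifier elimination
\cite[Theorem~14.16]{bpr}, the set of values is described by univariate
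integer polynomials whose degrees and coefficient lengths are at most
$2^{l^{O(1)}}$. A finite supremum is a root of one of them, and so is at
most $2^{2^{l^{O(1)}}}$. This bound can be generated by polynomially many
squarings, and $R$ is unbounded exactly when some value exceeds it. Hence
unboundedness is also in $\exists\RR$.
\end{proof}

Thus, although $\log(\cB_n(\RR))$ is cut out by finitely many inequalities,
unbounded ratios have no certificates checkable in polynomial time unless
$\mathrm{NP}=\exists\RR$.

Our value of $n_0$ is large, and we have not tried to reduce it. For $n=3$,
blocks of size one already detect every false inequality. We do not know how
far this persists.

\begin{ques}
Is $\cA_4^\infty=\cA_4(\RR)$? What is the least $n$ for which membership in
$\cA_n^\infty$ is undecidable?
\end{ques}

\end{document}
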